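\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{Matricial continued fractions and their convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich expanded the moment generating function of a state on non-commutative polynomials into a matricial continued fraction. His expansion is formal, and it requires monic orthogonal polynomials. We prove an analytic version for all states. When the last denominator is replaced by a reflected copy of the fraction, the convergents tend to the moment generating function at every matrix point of the resolvent set, and the error is determined up to a constant factor. For bounded states, both the domain and the rate are optimal.

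The unmodified fraction can converge to a wrong value on an open set, even for two free Poisson variables. We find the exact domain, and the exact rate, that the matrix range of the state guarantees for it. As applications, we extend the generating function of the free / Boolean Meixner polynomials to the resolvent set, and characterize determinate states.
\end{abstract}

\maketitle

\section{Introduction}

In 1895, Andrei Markov \cite{Mar95} proved that for a probability measure $\mu$ on a bounded interval $[a,b]$, the continued fraction
\[
\int\frac{d\mu(x)}{1-xz}=
\cfrac{1}{1-\beta_0z-\cfrac{\gamma_1z^2}{1-\beta_1z-\cfrac{\gamma_2z^2}{1-\ldots}}}
\]
converges whenever $1/z\notin[a,b]$. The speed of convergence is governed by the Green function of the support \cite[Chapter 6]{ST92}. For measures of unbounded support, convergence is tied to the determinacy of the moment problem \cite{Sim98}.

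A version of this expansion in $d$ non-commuting variables was found by Anshelevich \cite[Theorem 12]{Ans09}. Its coefficients are matrices of growing size, and it applies to states that have a monic orthogonal polynomial system (MOPS). He used it to compute Boolean convolution powers, in particular those of the Meixner states. These states are the same in the free and Boolean theories, and their orthogonal polynomials have a generating function of resolvent type \cite[Propositions 5--7]{Ans09}. Both the continued fraction and this generating function are identities between formal power series.

The later convergence results known to me are local, or rely on positivity. Anshelevich and Williams \cite{AW18} treat operator-valued distributions given by bounded Jacobi parameters, and prove convergence in a ball around the origin. Generating functions of Meixner type are summed for small arguments in \cite{AM21}. For semicircular systems, convergence in the matrix upper half-plane follows from \cite{HRS07}. In one variable, Markov's theorem has been extended to matrix measures \cite{Dur96}, and to complex Jacobi matrices outside the numerical range \cite{Bec01}.

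The moment generating function lives on a much larger set. If $X_1,\ldots,X_d$ are the multiplication operators of a state $\phi$, then
\[
G(Z)=(\phi\otimes\mathrm{id})\Bigl[\bigl(1-\textstyle\sum_jX_j\otimes Z_j\bigr)^{-1}\Bigr]
\]
makes sense for every tuple of matrices $Z$ at which the inverse exists. We call the set $\mc R$ of these tuples the resolvent set. Our question is whether the continued fraction represents $G$ on all of $\mc R$, for every state.

For the ordinary convergents the answer is no. They can have a wrong limit on an open subset of the component of $0$ in $\mc R$ (Proposition~\ref{Prop:Wrong}). The answer becomes yes after a change in the last denominator. We evaluate the fraction at $Z\oplus Z^*$, and close it at level $n$ with a copy of itself read backwards. The main result, Theorem~\ref{Thm:Main}, says that the resulting convergents $F_n$ satisfy
\[
\eps_n^2\le\norm{F_n(Z)-G(Z)\oplus G(Z)^*}\le2(1+\delta^{-1})^2\eps_n^2,
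\qquad Z\in\mc R.
\]
Here $\delta^{-1}$ is the norm of the resolvent, and $\eps_n\to0$ is the least $L^2$ residual of a polynomial approximation to it. The state need not have a MOPS, and it need not be faithful or bounded.

For each bounded state, $\mc R$ is the exact domain of this convergence, in the locally uniform sense of Theorem~\ref{Thm:Domain}. Over the states of a given $C^*$-algebra, no method that uses the same moments has a better rate (Theorem~\ref{Thm:Rate}). For the ordinary convergents we obtain the sharp form of Markov's theorem, in which the matrix range replaces the interval $[a,b]$ (Theorems~\ref{Thm:Markov} and~\ref{Thm:Ellipses}). For Meixner states, the generating function identity holds wherever its resolvent side is defined, and it gives the rate as a spectral radius (Theorem~\ref{Thm:Meixner}).

Several ideas in the proofs come from elsewhere. Modified convergents are a classical device \cite{Jac86}. Absorbing terminations go back to Kre\u{\i}n and Nudelman, and are applied to the block Lanczos method in \cite{ZD26}. Dissipation is used against spectral pollution in \cite{Mar10}. Passing to $Z\oplus Z^*$ is the usual Hermitization, and the operator in Lemma~\ref{Lemma:Dissipative} is a \v{S}traus extension \cite{Str68}. A separation argument close to the one in Theorem~\ref{Thm:Markov} appears in \cite{KPV17}. Theorem~\ref{Thm:Ellipses} uses the conjugation of Combes and Thomas \cite{CT73}, and its ellipses are matrix versions of those in the pluripotential theory of convex bodies \cite{BLM05}. For non-commutative Christoffel functions and extremal functions, see \cite{BMV21}.

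Notation and the formal expansion are collected in Section~\ref{Sec:Prelim}. The reflected convergents are studied in Section~\ref{Sec:Reflected}, the ordinary ones in Section~\ref{Sec:Ordinary}, and Meixner states in Section~\ref{Sec:Meixner}. The appendix treats determinacy.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{States}

A state $\phi$ is a positive unital linear functional on $\C\langle x_1,\ldots,x_d\rangle$, where $x_j^*=x_j$. Let $\mc P$ be the space of polynomials modulo the null vectors of $\ip{p}{q}=\phi[p^*q]$. Let $\mc H$ be its completion and $\Omega$ the class of $1$. Left multiplication by $x_j$ is a symmetric operator $X_j$ on $\mc P$. We call $\phi$ \emph{bounded} if all $X_j$ are bounded.

Let $\mc P_n\subset\mc P$ consist of the polynomials of degree at most $n$, with $\mc P_{-1}=0$. Let $\Pi_n$ be the projection onto $\mc P_n$, and let $Q_n=\Pi_n-\Pi_{n-1}$ be the projection onto \emph{level} $n$. Since $X_j$ is symmetric and maps $\mc P_n$ into $\mc P_{n+1}$, it is block tridiagonal with respect to the levels.

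\subsection{The formal expansion}

For non-commuting indeterminates $z=(z_1,\ldots,z_d)$, put
\begin{gather*}
L(z)=1-\sum_jX_j\otimes z_j,\qquad B_n=\sum_jQ_nX_jQ_n\otimes z_j,\\
A_n^+=\sum_jQ_nX_jQ_{n-1}\otimes z_j,\qquad A_n^-=\sum_jQ_{n-1}X_jQ_n\otimes z_j.
\end{gather*}
Let $L_n(z)$ be the compression of $L(z)$ to $\mc P_n$. The \emph{ordinary convergent} is $G_n(z)=\Omega^*L_n(z)^{-1}\Omega$. It depends only on the moments of order at most $2n+1$. Repeated Schur complements give
\begin{equation}
\label{Fraction}
G_n=\Bigl(1-B_0-A_1^-\bigl(1-B_1-\cdots-A_n^-(1-B_n)^{-1}A_n^+\cdots\bigr)^{-1}A_1^+\Bigr)^{-1}.
\end{equation}
For a word $u$, write $z_u=z_{u(1)}\cdots z_{u(|u|)}$. The moment generating function is $1+M(z)=\sum_u\phi[x_u]z_u$.

\begin{Prop}
\label{Prop:Formal}
For any state, $G_n(z)$ and $1+M(z)$ agree in degrees up to $2n+1$.
\end{Prop}

\begin{proof}
The coefficient of $z_u$ in $G_n$ is $\ip{\Omega}{X_u\Omega}$ with each $X_j$ replaced by $\Pi_nX_j\Pi_n$. Move up to $n$ factors to the left side of the inner product and let up to $n$ act on the right, leaving at most one in the middle. All the projections can then be dropped.
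\end{proof}

If $\phi$ has a MOPS, then writing the blocks in terms of it gives Theorem~12 of \cite{Ans09}. So the MOPS hypothesis is easily removed at the formal level, and the difficulty lies in convergence.

\subsection{Matrix arguments}

Let $Z$ be a $d$-tuple of $k\times k$ matrices, and $Z^*=(Z_1^*,\ldots,Z_d^*)$. Then $L(Z)$ acts on $\mc P\otimes\C^k$, with formal adjoint $L(Z^*)$. We suppress factors such as $\C^k$, and write $\Omega$ also for the isometry $c\mapsto\Omega\otimes c$. The convergent $G_n(Z)$ is defined when $L_n(Z)$ is invertible. It equals \eqref{Fraction} whenever the inverses there exist.

\begin{Defn}
The point $Z$ is \emph{regular}, with constant $\delta>0$, if
\[
\norm{L(Z)p}\ge\delta\norm{p}\quad\text{and}\quad\norm{L(Z^*)p}\ge\delta\norm{p}
\qquad\text{for all }p\in\mc P.
\]
The \emph{resolvent set} $\mc R$ consists of the regular points, of all sizes $k$, at which both operators have dense range.
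\end{Defn}

For $Z\in\mc R$, the two inverses extend to mutually adjoint operators of norm at most $\delta^{-1}$. We put $G(Z)=\Omega^*L(Z)^{-1}\Omega$. If $\phi$ is bounded, then $Z$ is regular exactly when $L(Z)$ is invertible, every regular point lies in $\mc R$, and $G=1+M$ near $0$.

We shall use the notation
\[
\hat Z=Z\oplus Z^*,\qquad
\sigma=\begin{pmatrix}0&1_k\\1_k&0\end{pmatrix},\qquad
\eps_n(Z)=\max_{c\in\C^{2k},\ \norm{c}=1}\dist\bigl(\Omega c,\,L(\hat Z)\mc P_{n-1}\bigr).
\]
On $\mc R$ we have $G(\hat Z)=G(Z)\oplus G(Z)^*$, and $\eps_n$ decreases to $0$. If moreover $\phi$ is bounded, then with $L=L(\hat Z)$,
\begin{gather}
\label{Tail}
\delta\norm{(1-\Pi_{n-1})L^{-1}\Omega}\le\eps_n\le\norm{L}\norm{(1-\Pi_{n-1})L^{-1}\Omega},\\
\label{Geometric}
\eps_n\le\bigl(1-\delta^2/\norm{L}^2\bigr)^{\lfloor n/2\rfloor}.
\end{gather}
The first line follows from $\Omega c-Lp=L(L^{-1}\Omega c-p)$. For the second, note that $(1-LL^*/\norm{L}^2)^m=1-Lq$, where $q$ is a polynomial of degree at most $2m-1$.

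\begin{Lemma}
\label{Lemma:Error}
Let $Z\in\mc R$. Let $T$ be an invertible operator on $\mc P_n$ that differs from $L_n(\hat Z)$ at most in the last diagonal block. Then
\[
\bigl\|\Omega^*T^{-1}\Omega-G(\hat Z)\bigr\|\le\bigl(\norm{T^{-1}}+\delta^{-1}\bigr)\eps_n^2.
\]
\end{Lemma}

\begin{proof}
Write $L=L(\hat Z)$ and $L'=L(\hat Z^*)=\sigma L\sigma$. There are linear maps $q,q':\C^{2k}\to\mc P_{n-1}$ for which $r=\Omega-Lq$ and $r'=\Omega-L'q'$ have norm $\eps_n$. Since $Tq=Lq$ and $T^*q'=L'q'$,
\[
\Omega^*T^{-1}\Omega=(T^*q'+r')^*T^{-1}(Tq+r)=q'^*Lq+q'^*r+r'^*q+r'^*T^{-1}r.
\]
The same identity holds with $L^{-1}$ in place of $T^{-1}$. The difference of the two is $r'^*(T^{-1}-L^{-1})r$.
\end{proof}

\section{Reflected convergents}
\label{Sec:Reflected}

\subsection{Convergence on the resolvent set}

\begin{Defn}
Evaluate $A_n^\pm$ and $B_n$ at $\hat Z$, and put
\[
S_0=\ii\sigma,\qquad S_{n+1}=\ii\sigma+A_{n+1}^+(1-B_n-S_n)^{-1}A_{n+1}^-.
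\]
Let $\tilde L_n$ be $L_n(\hat Z)$ with its last diagonal block replaced by $S_n$. When $\tilde L_n$ is invertible, the \emph{reflected convergent} is $F_n(Z)=\Omega^*\tilde L_n^{-1}\Omega$.
\end{Defn}

In the sense of \eqref{Fraction},
\[
F_n=\Bigl(1-B_0-A_1^-\bigl(1-B_1-\cdots-A_n^-S_n^{-1}A_n^+\cdots\bigr)^{-1}A_1^+\Bigr)^{-1},
\]
and $S_n$ is a continued fraction that runs from level $n$ back to level $0$. Only the moments of order at most $2n$ enter $F_n$. It is a $2\times2$ block matrix, and we denote by $\tau_n(Z)$ the sum of the norms of its two off-diagonal blocks.

The operator $H=\sigma L(\hat Z)$ is symmetric. Put
\[
H_n=\sigma L_n(\hat Z),\qquad T_n=\sigma\tilde L_n,\qquad
\mc N_n=\mc P_n\ominus(H+\ii)\mc P_{n-1}.
\]

\begin{Lemma}
\label{Lemma:Dissipative}
For any state and any $Z$, the following hold.
\begin{enumerate}
\item[(a)] All the $S_n$ are defined.
\item[(b)] Each $u\in\mc P_n$ is uniquely $p+v$ with $p\in\mc P_{n-1}$ and $v\in\mc N_n$. Moreover,
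\[
T_nu=Hp+\ii v,\qquad\Im\ip{u}{T_nu}=\norm{v}^2.
\]
\item[(c)] If $F_n(Z)$ is defined, then $\eps_n^2\le\norm{\Im(F_n\sigma)}\le\tau_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), we show by induction that
\begin{equation}
\label{Schur}
\sigma S_n=\ii+Q_nH(H_{n-1}-\ii)^{-1}\Pi_{n-1}HQ_n.
\end{equation}
This is clear for $n=0$. If it holds for $n$, the Schur complement of $H_{n-1}-\ii$ in $H_n-\ii$ is $\sigma(1-B_n-S_n)$. Both $H_{n-1}-\ii$ and $H_n-\ii$ are invertible. Hence so is the complement, and the last diagonal block of $(H_n-\ii)^{-1}$ is $(1-B_n-S_n)^{-1}\sigma$. The blocks of $H$ between levels $n$ and $n+1$ are $-\sigma A_{n+1}^\pm$, which gives \eqref{Schur} for $n+1$.

For (b), the identity $\Im\ip{p}{(H+\ii)p}=\norm{p}^2$ shows that $H+\ii$ is injective and that $\mc N_n\cap\mc P_{n-1}=0$. Counting dimensions gives the decomposition. Clearly $T_np=Hp$. For $v\in\mc N_n$ we have
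\[
\Pi_{n-1}(T_n-\ii)v=\Pi_{n-1}(H-\ii)v=0,
\]
that is, $\Pi_{n-1}v=-(H_{n-1}-\ii)^{-1}\Pi_{n-1}HQ_nv$. Now \eqref{Schur} gives $Q_n(T_n-\ii)v=0$, so $T_nv=\ii v$. Finally $\ip{v}{Hp}=-\ii\ip{v}{p}$, and so
\[
\ip{u}{T_nu}=\ip{p}{Hp}+2\Re\bigl(\ii\ip{p}{v}\bigr)+\ii\norm{v}^2.
\]

For (c), note that $F_n\sigma=\Omega^*T_n^{-1}\Omega$. Part (b) with $u=T_n^{-1}\Omega c$ gives
\[
-\Im\ip{c}{F_n\sigma c}=\norm{v}^2=\norm{\Omega c-Hp}^2
\ge\dist\bigl(\Omega\sigma c,\,L(\hat Z)\mc P_{n-1}\bigr)^2.
\]
So $-\Im(F_n\sigma)$ is positive, with norm at least $\eps_n^2$. The norm of a positive block matrix is at most the sum of the norms of its diagonal blocks. The diagonal blocks of $F_n\sigma$ are the off-diagonal blocks of $F_n$.
\end{proof}

\begin{Thm}
\label{Thm:Main}
Let $\phi$ be any state, and let $Z$ be regular with constant $\delta$.
\begin{enumerate}
\item[(a)] All the $F_n(Z)$ are defined, and they converge.
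\item[(b)] If $Z\in\mc R$, the limit is $G(Z)\oplus G(Z)^*$. For every $n$,
\[
\eps_n^2\le\norm{F_n(Z)-G(Z)\oplus G(Z)^*}\le2(1+\delta^{-1})^2\eps_n^2.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Put $\kappa=1+\delta^{-1}$. Let $u=p+v$ as in Lemma~\ref{Lemma:Dissipative}, and let $f=T_nu$. Then $\norm{v}^2\le\norm{u}\norm{f}$ and $\delta\norm{p}\le\norm{Hp}\le\norm{f}+\norm{v}$. Therefore
\[
\norm{u}\le\delta^{-1}\norm{f}+\kappa\sqrt{\norm{u}\norm{f}}
\le\delta^{-1}\norm{f}+\tfrac12\norm{u}+\tfrac12\kappa^2\norm{f}.
\]
Since $\mc P_n$ is finite-dimensional, $T_n$ is invertible, and
\[
\bigl\|\tilde L_n^{-1}\bigr\|=\norm{T_n^{-1}}\le\kappa^2+2\delta^{-1}.
\]
The upper bound in (b) now follows from Lemma~\ref{Lemma:Error}, because $3\delta^{-1}\le\kappa^2$. The lower bound follows from Lemma~\ref{Lemma:Dissipative}(c), because $G(\hat Z)\sigma$ is Hermitian.

It remains to prove convergence at a general regular point. Extend $T_n$ by the scalar $\ii$ on $\mc P_n^\perp$. Let $E_n$ be the projection onto $(H+\ii)\mc P_{n-1}$, and let $K$ be a contraction that extends $(H+\ii)^{-1}$. By Lemma~\ref{Lemma:Dissipative}(b),
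\[
R_n:=(T_n+\ii)^{-1}=KE_n+(2\ii)^{-1}(1-E_n).
\]
The $E_n$ increase, so $R_n\to R$ and $R_n^*\to R^*$ strongly for some $R$. The operators $(1-\ii R_n)^{-1}=1+\ii T_n^{-1}$ are uniformly bounded. Hence $1-\ii R$ and its adjoint are bounded below, $1-\ii R$ is invertible, and $(1-\ii R_n)^{-1}\to(1-\ii R)^{-1}$ strongly. So $T_n^{-1}$ converges strongly.
\end{proof}

\begin{Remark}
By Lemma~\ref{Lemma:Dissipative}(c), the error in part (b) lies between $\tau_n/2$ and $2\kappa^2\tau_n$. So its size can be read off from the convergent itself.
\end{Remark}

\subsection{The exact domain}

\begin{Thm}
\label{Thm:Domain}
For a bounded state and a point $Z$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z\in\mc R$.
\item[(b)] For some $r>0$, the convergents $F_n$ are defined and $\tau_n\to0$ uniformly on
\[
\bigcup_{m\ge1}\Bigl\{Z':\ \max_j\bigl\|Z_j'-\hat Z_j\otimes1_m\bigr\|<r\Bigr\}.
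\]
\end{enumerate}
\end{Thm}

\begin{proof}
If $Z\in\mc R$ and $r$ is small, then $L(Z')$ and $L(Z')^{-1}$ are uniformly bounded on this set. So (b) follows from Theorem~\ref{Thm:Main} and \eqref{Geometric}.

Suppose that $Z\notin\mc R$, so that the bounded self-adjoint operator $H$ is not invertible. Fix a small $s>0$, and a vector $v_0\ne0$ in the spectral subspace of $H$ for $[-s/2,s/2]$. For $l\ge1$ put $v_{-l}=s^{-l}H^lv_0$, so that $\norm{v_{-l}}\le2^{-l}\norm{v_0}$. In the other direction, consider finite chains
\[
v_l=s(H-\ii s)^{-1}K_lv_{l-1},\qquad1\le l\le N,
\]
where each $K_l$ is either some $X_j\otimes1$, or $1\otimes a$ with $a$ unitary.

We claim that some chain has $\Omega^*v_N\ne0$. The closed span $\mc M$ of all possible $v_N$, $N\ge0$, is invariant under $(H-\ii s)^{-1}$. The spectrum of this operator lies on a circular arc that misses $0$. By Runge's theorem its inverse is a norm limit of polynomials in it, so $\mc M$ is invariant under $H$. Hence $\mc M$ is invariant under every allowed $K_l$. Thus $\mc M=\mc M_0\otimes\C^{2k}$, where $\mc M_0\ne0$ reduces all the $X_j$. The cyclic vector $\Omega$ cannot be orthogonal to $\mc M_0$, which proves the claim.

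Fix such a chain, and put $v=\sum_{l\le N}v_l\otimes e_l\in\mc H\otimes\C^{2k}\otimes\ell^2$. We have $Hv_l=sv_{l-1}$ for $l\le0$, and $Hv_l=\ii sv_l+sK_lv_{l-1}$ for $l\ge1$. Together these relations say that
\[
\Bigl(H\otimes1-1\otimes\Delta_0-\sum_jX_j\otimes\Delta_j\Bigr)v=0,
\]
where $\Delta_0,\ldots,\Delta_d$ act on $\C^{2k}\otimes\ell^2$ and have norm at most $2s$.

Given $n$, the vector $\Pi_nv$ lies in $\mc P_n\otimes\C^{2k}\otimes E$ for some finite-dimensional $E\subset\ell^2$. Let $\Delta_j'$ be the compression of $\Delta_j$ to $\C^{2k}\otimes E$, and put
\[
Z_j'=(\sigma\otimes1-\Delta_0')^{-1}(\sigma\hat Z_j\otimes1+\Delta_j').
\]
Then $Z'=\hat Z\otimes1+O(s)$, uniformly in $n$. By tridiagonality, $\Pi_{n-1}L(Z')\Pi_nv=0$. So $\Pi_nv$ is orthogonal to $L(Z'^*)\mc P_{n-1}$, and
\[
\eps_n(Z')\ge\norm{\Omega^*v}/\norm{v}>0.
\]
The bound does not depend on $n$. By Lemma~\ref{Lemma:Dissipative}(c), condition (b) fails for every $r$.
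\end{proof}

\subsection{The exact rate}

Let $\phi$ be bounded. The unital $C^*$-algebra $\mc A$ generated by the $X_j$ plays the role of its support. For $Z\in\mc R$ and $L=L(Z)$, let $e_n$ be the distance, in operator norm, from $L^{-1}$ to the matrix polynomials in $X$ of degree at most $n$. Since $L^{-1}\in\mc A\otimes M_k$, we have $e_n\to0$. The identity
\[
(L^{-1}-p)L(L^{-1}-q)=L^{-1}-(p+q-pLq)
\]
shows that the sequence $\norm{L}e_{n-1}$ is submultiplicative. So the limit
\[
\rho(Z)=\lim_ne_n^{1/n}
\]
exists and is less than $1$. For $d=k=1$ and a regular support, the Bernstein--Walsh theorem identifies $-\log\rho(z)$ with the Green function at $1/z$.

A state $\psi$ of $\mc A$ is also a state on polynomials, and we mark its objects with a superscript. Its multiplication operators are the images of the $X_j$ under a representation. So $Z$ lies in its resolvent set, with the same $\delta$, and $G^\psi(Z)=(\psi\otimes\mathrm{id})[L^{-1}]$.

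\begin{Thm}
\label{Thm:Rate}
Let $\phi$ be bounded, and let $\psi$ range over the states of $\mc A$.
\begin{enumerate}
\item[(a)] For $Z\in\mc R$,
\[
\sup_\psi\bigl\|F_n^\psi(Z)-G^\psi(\hat Z)\bigr\|\le2(1+\delta^{-1})^2\norm{L}^2e_{n-1}^2.
\]
\item[(b)] For $Z\in\mc R$, every function $\Gamma_n$ of the moments of order at most $2n$ satisfies
\[
\sup_\psi\bigl\|\Gamma_n(\psi)-G^\psi(Z)\bigr\|\ge\frac{e_{2n}}{2k}.
\]
\item[(c)] There is a single faithful state $\psi$ of $\mc A$ such that
\[
\lim_n\bigl\|F_n^\psi(Z)-G^\psi(\hat Z)\bigr\|^{1/2n}=\rho(Z)\qquad\text{for all }Z\in\mc R.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
A polynomial approximant to $L^{-1}$ and its adjoint give $\eps_n^\psi\le\norm{L}e_{n-1}$. So (a) follows from Theorem~\ref{Thm:Main}.

Let $\mc E_n$ be the quotient of the real Banach space $\mc A^{sa}$ by the self-adjoint polynomials of degree at most $2n$. By the Jordan decomposition, a functional of norm one on $\mc E_n$ has the form $(\psi^+-\psi^-)/2$, where the states $\psi^\pm$ have the same moments up to order $2n$. The real or imaginary part $y$ of some entry of $L^{-1}$ has norm at least $e_{2n}/2k$ in $\mc E_n$. For a functional that norms $y$,
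\[
\bigl\|G^{\psi^+}(Z)-G^{\psi^-}(Z)\bigr\|\ge e_{2n}/k,\qquad\Gamma_n(\psi^+)=\Gamma_n(\psi^-).
\]
This proves (b).

For (c), cover $\mc R$ by polydiscs $U_1,U_2,\ldots$ whose closed concentric doubles lie in $\mc R$. Take the Taylor coefficients of $L(Z)^{-1}$ of order at most $n^2$ at the center of $U_l$. The real and imaginary parts of their entries span a subspace of $\mc E_n$. For fixed $l$, its dimension $N$ is at most polynomial in $n$. By Auerbach's lemma and the Hahn--Banach theorem, there are functionals $\Lambda_1,\ldots,\Lambda_N$ of norm one on $\mc E_n$ such that $\norm{\cdot}\le\sum_j|\Lambda_j(\cdot)|$ on this subspace. Let $\psi_{l,n}$ be the average of the corresponding $2N$ states, or any state if $N=0$. Let $\psi$ be the mean of a faithful state and of the convex combination of the $\psi_{l,n}$ with weights proportional to $2^{-l}n^{-2}$.

Let $Z\in U_l$. By (a) we need only a lower bound, and we may assume $\rho(Z)>0$. The Taylor remainder at $Z$ is $O(\theta^{n^2})$ for some $\theta<1$, which is negligible compared with $e_{2n}/N$. So for large $n$, some $j$ has $|\Lambda_j(y)|\ge e_{2n}/4kN$. The two states of $\Lambda_j$ share the same $F_n$, so for one of them, say $\chi$, the error is at least $e_{2n}/4kN$. We have $\psi\ge t\chi$, where $1/t$ is at most polynomial in $n$. By the definition of $\eps_n$ and the upper bound in Theorem~\ref{Thm:Main},
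\[
(\eps_n^\psi)^2\ge t(\eps_n^\chi)^2\ge\frac{t\,e_{2n}}{8kN(1+\delta^{-1})^2}.
\]
The lower bound in Theorem~\ref{Thm:Main} completes the proof.
\end{proof}

\section{Ordinary convergents}
\label{Sec:Ordinary}

\subsection{The Markov domain}

\begin{Defn}
The \emph{Markov domain} $\mc D$ of $\phi$ consists of the points $Z$ for which some $D\in M_k$ satisfies
\begin{equation}
\label{Accretive}
\Re\ip{p}{(1\otimes D)L(Z)p}\ge\norm{p}^2\qquad\text{for all }p\in\mc P.
\end{equation}
\end{Defn}

For bounded $\phi$, consider all the inequalities $1\otimes a_0+\sum_jX_j\otimes a_j\ge0$, with Hermitian matrices $a_j$, that $X$ satisfies. Let $\mc K$ be the class of tuples $Y$ of bounded self-adjoint operators that satisfy all of them. Its finite-dimensional members form the matrix range of $X$. The class $\mc K$ is closed under direct sums and compressions, and its members of a given finite size form a compact set. We write $L_Y(Z)=1-\sum_jY_j\otimes Z_j$.

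Let $\mc S$ be the set of states whose multiplication operators lie in $\mc K$. For $d=1$ these are the probability measures on the convex hull of the support. Note that \eqref{Accretive} passes from $X$ to every $Y\in\mc K$.

\begin{Thm}
\label{Thm:Markov}
\leavevmode
\begin{enumerate}
\item[(a)] For any state, every $Z\in\mc D$ is regular, and all the $G_n(Z)$ are defined. If also $Z\in\mc R$, which is automatic for bounded states, then
\[
\norm{G_n(Z)-G(Z)}\le2\norm{D}\eps_n^2.
\]
\item[(b)] If $\phi$ is bounded and $Z\notin\mc D$, then for some $\psi\in\mc S$ the rational functions $G_n^\psi$, $n\ge k$, are unbounded near $Z$.
\end{enumerate}
So for bounded $\phi$, the continued fractions of all the states in $\mc S$ converge at $Z$ if and only if $Z\in\mc D$.
\end{Thm}

\begin{proof}
Compressing \eqref{Accretive} gives $\norm{L_n(Z)^{-1}}\le\norm{D}$. The same bound holds for the adjoint $L_n(Z^*)$. Hence $Z$ is regular with $\delta=1/\norm{D}$, and (a) follows from Lemma~\ref{Lemma:Error}.

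For (b), take $Y\in\mc K$ and a unit vector $v=(v_1,\ldots,v_k)$. Define $m\in M_k$ by
\[
m_{ab}=\ip{v_b}{(L_Y(Z)v)_a}.
\]
Direct sums show that the set of all such $m$ is convex. Compressing $Y$ to the span of the $v_a$ does not change $m$. So tuples of size at most $k$ suffice, and the set is compact. If it did not contain $0$, some $D$ would satisfy $\Re\operatorname{tr}(Dm)\ge1$ on it. Since $\operatorname{tr}(Dm)=\ip{v}{(1\otimes D)L_Y(Z)v}$, this would give $Z\in\mc D$.

Therefore $m=0$ for some pair, and after the compression $L_Y(Z)v=0$. The rational function $L_Y(\cdot)^{-1}$ is then unbounded near $Z$. By polarization, so is $\xi^*L_Y(\cdot)^{-1}\xi$ for some unit vector $\xi$. The distribution $\psi$ of $Y$ with respect to $\xi$ lies in $\mc S$. Its $L^2$ space has dimension at most $k$, so this function equals $G_n^\psi$ for $n\ge k$.
\end{proof}

\subsection{Inscribed ellipses}

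Fix a bounded state and a point $Z\in\mc D$ of size $k$. An \emph{ellipse} is a Laurent polynomial
\[
Y(w)=Y^0+wY^++w^{-1}(Y^+)^*,
\]
whose coefficients are $d$-tuples of matrices of size at most $k$, such that $Y(w)\in\mc K$ for $|w|=1$. Put
\[
\lambda(Z)=\sup\bigl\{|w|:\ 0<|w|<1,\ \det L_{Y(w)}(Z)=0\text{ for some ellipse }Y\bigr\},
\]
with $\sup\emptyset=0$.

\begin{Thm}
\label{Thm:Ellipses}
We have $\lambda(Z)<1$, and
\[
\lim_n\ \sup_{\psi\in\mc S}\bigl\|G_n^\psi(Z)-G^\psi(Z)\bigr\|^{1/2n}=\lambda(Z).
\]
\end{Thm}

\begin{proof}
The ellipses form a compact set, which is invariant under $w\mapsto1/w$. By \eqref{Accretive}, $L_{Y(w)}(Z)$ is invertible for $|w|=1$. Hence $\lambda=\lambda(Z)<1$. Fix $r\in(\lambda,1)$. On the annulus $r\le|w|\le1/r$, the singular values of all the $L_{Y(w)}(Z)$ are at least some $c>0$.

Let $\psi\in\mc S$, with multiplication operators $J$ and level projections $Q_n$. Put
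\[
J(w)=\sum_n\bigl(Q_nJQ_n+wQ_{n+1}JQ_n+w^{-1}Q_nJQ_{n+1}\bigr).
\]
For $|w|=1$ this is the conjugate of $J$ by the unitary $\sum_nw^nQ_n$. So its compression to the span of the components of any vector $v=(v_1,\ldots,v_k)$ is an ellipse. It follows that on the annulus, $L_{J(w)}(Z)$ and its adjoint are bounded below by $c$. The identity
\[
Q_mL_{J(w)}(Z)^{-1}Q_n=w^{m-n}Q_mL_J(Z)^{-1}Q_n
\]
holds on the circle, and by analyticity on the annulus. Thus $\norm{Q_mL_J(Z)^{-1}Q_n}\le r^{|m-n|}/c$. By \eqref{Tail}, $\eps_n^\psi=O(r^n)$ uniformly in $\psi$. Theorem~\ref{Thm:Markov}(a) now gives the upper bound.

For the lower bound, let $Y$ be an ellipse with $L_{Y(w_0)}(Z)$ singular, where $0<|w_0|<1$. For some unit vector $\xi$, the rational function $h(w)=\xi^*L_{Y(w)}(Z)^{-1}\xi$ has a pole at $w_0$. Let $\nu$ be the uniform measure on the circle, and $h_m=\int w^mh\,d\nu$. Choose a polynomial $\pi(w)=\sum_l\pi_lw^l$ such that the only pole of $\pi h$ in the closed disc is a simple one at $w_0$. Then
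\[
\sum_l\pi_lh_{m+l}=w_0^{m-1}\operatorname{Res}_{w_0}(\pi h),\qquad m\ge1.
\]
So for each $n$, some $m\ge2n+2$ has $\norm{h_m}\ge c'|w_0|^{2n}$, where $c'>0$ does not depend on $n$.

For this $m$ and $|\zeta|=1$, define
\[
\psi_\zeta[p]=\int\bigl(1+\Re(\zeta w^m)\bigr)\ip{\xi}{p(Y(w))\xi}\,d\nu(w).
\]
These states lie in $\mc S$. Their moments up to order $2n+1$ do not depend on $\zeta$, so neither does $G_n$. On the other hand,
\[
G^{\psi_\zeta}(Z)=h_0+\tfrac12(\zeta h_m+\bar\zeta h_{-m}).
\]
Averaging the error against $\bar\zeta$ shows that it is at least $\norm{h_m}/2$ for some $\zeta$.
\end{proof}

\section{Meixner states}
\label{Sec:Meixner}

\subsection{The Sheffer expansion}

We recall the description of the free / Boolean Meixner states from \cite{Ans07} and \cite[Propositions 6 and 7]{Ans09}. They are bounded, and they have a MOPS with $P_\emptyset=1$, $P_j=x_j$ and
\begin{equation}
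\label{Recursion}
x_iP_{(j,u)}=P_{(i,j,u)}+\sum_l\beta_{ij}^lP_{(l,u)}+\delta_{ij}(1+C_{i,u(1)})P_u.
\end{equation}
Here $C_{ij}\ge-1$, and the factor $1+C_{i,u(1)}$ is omitted for $u=\emptyset$. It follows that $\norm{P_u}^2=\prod_{s<|u|}(1+C_{u(s),u(s+1)})$.

Let $\eta=1-(1+M)^{-1}$ be the Boolean cumulant generating function. Its left partial derivatives are $W_j=\phi[x_j(1-x\cdot z)^{-1}](1+M)^{-1}$. The generating function of the MOPS is the formal identity
\[
(1-x\cdot z)^{-1}(1-\eta(z))=\sum_uP_u(x)W_u(z).
\]
Its left side has a meaning at a matrix point exactly when $Z\in\mc R$ and $G(Z)$ is invertible. At such a point, put
\[
\eta(Z)=1-G(Z)^{-1},\qquad W_j=\Omega^*X_jL(Z)^{-1}\Omega\,G(Z)^{-1}.
\]
Let $r(Z)$ be the spectral radius of the positive map $\Psi$ on $M_k^d$ given by
\[
\Psi(g)_j=\sum_i(1+C_{ij})W_i^*g_iW_i.
\]

\begin{Thm}
\label{Thm:Meixner}
Let $\phi$ be a Meixner state, and let $Z\in\mc R$ with $G(Z)$ invertible. Then $r(Z)<1$, and
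\[
L(Z)^{-1}\Omega\,(1-\eta(Z))=\sum_uP_u\otimes W_u,
\]
with convergence in $L^2(\phi)$. Moreover,
\[
\lim_n\bigl\|F_n(Z)-G(\hat Z)\bigr\|^{1/n}=\max\bigl(r(Z),r(Z^*)\bigr).
\]
\end{Thm}

\begin{proof}
Write $L=L(Z)$, and let a superscript $(m)$ denote compression to the levels $\ge m$. If $L^{(1)}f=0$, then $Lf=\Omega c$ for some $c$, and $G(Z)c=\Omega^*f=0$. So $c=0$ and $f=0$. Thus $L^{(1)}$ is injective.

Define $V_jP_u=P_{(u,j)}$ for $|u|\ge1$. By the formula for $\norm{P_u}$, this is a well-defined bounded operator. By \eqref{Recursion}, $X_i^{(2)}V_j=V_jX_i^{(1)}$. Taking adjoints gives $V_j^*L^{(2)}=L^{(1)}V_j^*$. The ranges of the $V_j$ span a dense subspace of the levels $\ge2$, so $L^{(2)}$ is injective as well.

Now write
\[
h=L^{-1}\Omega\,G(Z)^{-1}=\Omega+h',\qquad h'=\sum_jP_j\otimes W_j+h'',
\]
where $h''$ lies in the levels $\ge2$. Since $Lh$ lies in level $0$, we have $L^{(1)}h'=\sum_iP_i\otimes Z_i$ and
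\[
L^{(2)}h''=\sum_{i,j}P_{(i,j)}\otimes Z_iW_j
=\sum_jV_jL^{(1)}h'W_j=L^{(2)}\sum_jV_jh'W_j.
\]
Hence $h''=\sum_jV_jh'W_j$. By induction, $Q_nh=\sum_{|u|=n}P_u\otimes W_u$, which is the expansion.

Put $\Sigma_n=h^*Q_nh=\sum_{|u|=n}\norm{P_u}^2W_u^*W_u$. By induction,
\[
\Psi^n(1)_j=\sum_{|u|=n}\norm{P_{(u,j)}}^2W_u^*W_u.
\]
So $\Psi^n(1)_j$ is at most a constant times $\Sigma_n$, while $\Sigma_{n+1}=\sum_jW_j^*\Psi^n(1)_jW_j$. Since $\Psi$ is positive, $\norm{\Psi^n}=\norm{\Psi^n(1)}$. Therefore $\norm{\Sigma_n}^{1/n}\to r(Z)$, and $r(Z)<1$ because $\Sigma_n\to0$. The same holds at $Z^*$. The last assertion now follows from \eqref{Tail} and Theorem~\ref{Thm:Main}(b).
\end{proof}

\begin{Remark}
Put $U_j=G(Z)Z_j$ and $M(Z)=G(Z)-1$. Then
\[
L(Z)^{-1}(1-\eta(Z))=\Bigl(1-\sum_jX_j\otimes U_j+M(Z)\Bigr)^{-1}.
\]
Near $0$, $M(Z)$ is the free cumulant generating function at $U$. So the theorem extends the free form of the generating function together with the Boolean one.
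\end{Remark}

\subsection{Convergence to a wrong value}

\begin{Prop}
\label{Prop:Wrong}
For every $d\ge2$ there is a tracial Meixner state with the following property. On a non-empty open subset of the component of $0$ in $\mc R\cap\C^d$, the ordinary convergents converge uniformly, and their limit differs from $G$ at every point.
\end{Prop}

\begin{proof}
Let $a_j^\pm$ be the creation and annihilation operators on the full Fock space of $\C^d$. For real $b_j$, put
\[
X_j=a_j^++a_j^-+b_ja_j^+a_j^-.
\]
These are free, centered free Poisson or semicircular variables. Their joint distribution is a tracial Meixner state with $C=0$. For $z\in\C^d$, put
\[
\alpha_j=1-b_jz_j,\qquad f(s)=\sum_j\frac{z_j^2}{\alpha_j-s}.
\]
Then \eqref{Fraction} reads $G_n(z)=1/(1-f^{\circ n}(0))$, where $f^{\circ n}$ is the $n$th iterate.

We next compute $G$. Let $w\notin\{1,\alpha_1,\ldots,\alpha_d\}$ be a fixed point of $f$, and put $\omega_j=z_j/(\alpha_j-w)$. Since $a_i^-a_j^+=\delta_{ij}$,
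\[
L(z)=\Bigl(1-\sum_j\omega_ja_j^-\Bigr)\Bigl(1-w-\sum_jb_jz_ja_j^+a_j^-\Bigr)\Bigl(1-\sum_j\omega_ja_j^+\Bigr).
\]
If $\sum_j|\omega_j|^2<1$, all three factors are invertible. In that case $z\in\mc R$ and $G(z)=1/(1-w)$.

The data $(z,w)$ are recovered from $\omega$ by
\[
\frac1{1-w}=1+\sum_j\frac{\omega_j^2}{1+b_j\omega_j},\qquad
z_j=\frac{(1-w)\omega_j}{1+b_j\omega_j}.
\]
Conversely, these formulas produce such data from every $\omega$ in the unit ball outside a complex hypersurface. That set of $\omega$ is connected and contains $0$. So all these points $z$ lie in the component of $0$.

Now take $b_j=z_j=0$ for $j>2$. Choose $\zeta_1$ with $\zeta_1^2=\frac29(1-4\ii)$, and put $\zeta_2=\sqrt2(1-\ii)\zeta_1$. Since $\zeta_2/\zeta_1$ is not real, there are real $b_1,b_2$ with
\[
1+b_1\zeta_1=4\ii+b_2\zeta_2.
\]
This number is non-zero because $\zeta_1$ is not real. Call it $1/t$, and put $z_j=t\zeta_j$ for $j=1,2$. Then $\alpha_1=t$ and $\alpha_2=4\ii t$. With $\Delta=\alpha_2-\alpha_1$, we get $z_1^2=-\frac29\Delta\alpha_1$ and $z_2^2=\frac29\Delta\alpha_2$. Hence
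\[
f(s)=-\frac{2\Delta^2s}{9(\alpha_1-s)(\alpha_2-s)}.
\]
This map fixes both $0$ and $w=\alpha_1+\Delta/3\ne0$. Also $w\ne1$, since $w=1$ would force $b_1=-\frac32\zeta_1$. Using $|\Delta|=\sqrt{17}\,|t|$, we find
\[
|f'(0)|=\frac{17}{18}<1,\qquad\sum_j|\omega_j|^2=\frac4{\sqrt{17}}<1.
\]
So $G_n(z)=1$ for all $n$, while $G(z)=1/(1-w)\ne1$.

Finally, take a small closed disc about $0$ that contains neither $w$ nor $1$. For all $z'$ near $z$, the corresponding maps $f$ are uniform contractions of this disc into itself. So $1-1/G_n(z')$ converges uniformly to a point of the disc, whereas $1-1/G(z')$ stays near $w$.
\end{proof}

\begin{Remark}
In this example the ordinary convergents are the orbit of a rational map. I do not know a description of their convergence set for a general individual state. Theorem~\ref{Thm:Markov} is sharp for the class $\mc S$, while Theorem~\ref{Thm:Domain} is sharp for each bounded state.
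\end{Remark}

\appendix

\section{Unbounded states and determinacy}

A \emph{realization} of $\phi$ consists of self-adjoint operators $Y_1,\ldots,Y_d$ and a unit vector $\xi$ in the domain of every product $Y_u$, with $\ip{\xi}{Y_u\xi}=\phi[x_u]$. We call $\phi$ \emph{determinate} if the numbers
\begin{equation}
\label{Joint}
\ip{\xi}{f_1(Y_{j_1})\cdots f_m(Y_{j_m})\xi},\qquad f_l\in C_0(\mathbb R),
\end{equation}
do not depend on the realization. For $d=1$ this is the usual notion.

A \emph{Cauchy point} is a tuple $Z_j=b^{-1}a_j$, where $\Im b>0$, the $a_j$ are Hermitian, and $a_ia_j=0$ for $i\ne j$. Such a point lies in the Markov domain of every state: take for $D$ a large multiple of $-\ii b$. So it is regular, and $F_n(Z)$ converges by Theorem~\ref{Thm:Main}(a).

\begin{Thm}
For any state, the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is determinate.
\item[(b)] Each $X_j$ is essentially self-adjoint on $\mc P$.
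\item[(c)] At every Cauchy point, the limit of $F_n$ is block diagonal.
\end{enumerate}
In this case every Cauchy point lies in $\mc R$, and $G_n\to G$ there.
\end{Thm}

\begin{proof}
Assume (b). Diagonalizing the $a_j$ simultaneously shows that $S=\sum_jX_j\otimes a_j$ is a direct sum of real multiples of the $X_j$. So it is essentially self-adjoint. Hence $L(Z)=b^{-1}(b-S)$ and $L(Z^*)=(b^*-S)(b^*)^{-1}$ have dense ranges, and $Z\in\mc R$. Theorems~\ref{Thm:Main} and~\ref{Thm:Markov} give (c) and the last assertion.

Assume (c). By Lemma~\ref{Lemma:Dissipative}(c), $\eps_n\to0$ at each Cauchy point. So for $c\in\C^k$ there are vectors of polynomials $q_n$ with $L(Z)q_n\to\Omega c$. In any realization, $S_Y=\sum_jY_j\otimes a_j$ is self-adjoint, and $(b-S_Y)q_n(Y)\xi\to\xi\otimes bc$. Therefore
\[
\xi^*(b-S_Y)^{-1}\xi\,bc=\lim_n\phi[q_n]
\]
does not depend on the realization. With matrix units $E_{ll'}$ of size $m$, take
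\[
b=\sum_l\lambda_lE_{ll}-t\sum_lE_{l,l+1},\qquad a_j=\sum_{l:\,j_l=j}s_lE_{ll},
\]
where $\Im\lambda_l>0$, $s_l=\pm1$, and $t>0$ is small. The $(1,m)$ entry of $\xi^*(b-S_Y)^{-1}\xi$ is $t^{m-1}$ times \eqref{Joint}, with $f_l(x)=(\lambda_l-s_lx)^{-1}$. These functions span a dense subspace of $C_0(\mathbb R)$, so (a) holds.

For $d=1$, the implication from (a) to (b) is classical \cite{Sim98}. Let $d\ge2$, and suppose that $X_1$ is not essentially self-adjoint. Let $V_j$ be the Cayley transform of the closure of $X_j$, extended by zero to a partial isometry. Then
\[
U_j=\begin{pmatrix}V_j&1-V_jV_j^*\\1-V_j^*V_j&V_j^*\end{pmatrix}
\]
is unitary, and the range of $1-U_j$ contains $\mc P\oplus\mc P$. So $U_j$ is the Cayley transform of a self-adjoint extension $\tilde X_j$ of $X_j$. It acts on $\mc H\oplus\mc H_j$, where $\mc H_j$ is a copy of $\mc H$. Since $V_1$ is not unitary, $\mc H$ does not reduce $U_1$. Hence for some $f\in C_0(\mathbb R)$ and $q\in\mc P$, the vector $f(\tilde X_1)q$ has a non-zero component in $\mc H_1$.

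For real $t$, let $Y_j$ act on $\mc H\oplus\mc H_1\oplus\cdots\oplus\mc H_d$ as $\tilde X_j$ on $\mc H\oplus\mc H_j$, and as the scalar $t$ on the other summands. With $\xi=\Omega$ this is a realization. For $g\in C_0(\mathbb R)$,
\[
\norm{g(Y_2)f(Y_1)q(Y)\Omega}^2=c_1+c_2|g(t)|^2,
\]
where $c_1$ and $c_2>0$ do not depend on $t$. The left side is determined by the numbers \eqref{Joint}. Indeed, replace each letter $Y_j$ of $q$ by $Y_j(1+Y_j^2/s)^{-1}$, with a separate $s$ for each letter, and let these parameters tend to infinity from right to left. Since the right side varies with $t$ when $g\ne0$, the state is not determinate.
\end{proof}

\begin{thebibliography}{BMV21}

\bibitem[AM21]{AM21}
M.~Anshelevich and J.~Mashburn, \emph{Some Fock spaces with depth two action}, arXiv:2103.13936.

\bibitem[Ans07]{Ans07}
M.~Anshelevich, \emph{Free Meixner states}, Comm. Math. Phys. \textbf{276} (2007), 863--899.

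\bibitem[Ans09]{Ans09}
M.~Anshelevich, \emph{Appell polynomials and their relatives II. Boolean theory}, Indiana Univ. Math. J. \textbf{58} (2009), 929--968. Numbering follows the arXiv version.

\bibitem[AW18]{AW18}
M.~Anshelevich and J.~D.~Williams, \emph{Operator-valued Jacobi parameters and examples of operator-valued distributions}, Bull. Sci. Math. \textbf{145} (2018), 1--37.

\bibitem[Bec01]{Bec01}
B.~Beckermann, \emph{Complex Jacobi matrices}, J. Comput. Appl. Math. \textbf{127} (2001), 17--65.

\bibitem[BLM05]{BLM05}
D.~Burns, N.~Levenberg, and S.~Ma'u, \emph{Pluripotential theory for convex bodies in $\mathbb R^N$}, Math. Z. \textbf{250} (2005), 91--111.

\bibitem[BMV21]{BMV21}
S.~T.~Belinschi, V.~Magron, and V.~Vinnikov, \emph{Noncommutative Christoffel--Darboux kernels}, arXiv:2106.06212.

\bibitem[CT73]{CT73}
J.-M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

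\bibitem[Dur96]{Dur96}
A.~J.~Dur\'an, \emph{Markov's theorem for orthogonal matrix polynomials}, Canad. J. Math. \textbf{48} (1996), 1180--1195.

\bibitem[HRS07]{HRS07}
J.~W.~Helton, R.~Rashidi Far, and R.~Speicher, \emph{Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, Int. Math. Res. Not. (2007), Art. ID rnm086.

\bibitem[Jac86]{Jac86}
L.~Jacobsen, \emph{General convergence of continued fractions}, Trans. Amer. Math. Soc. \textbf{294} (1986), 477--485.

\bibitem[KPV17]{KPV17}
I.~Klep, J.~E.~Pascoe, and J.~Vol\v{c}i\v{c}, \emph{Regular and positive noncommutative rational functions}, J. Lond. Math. Soc. \textbf{95} (2017), 613--632.

\bibitem[Mar95]{Mar95}
A.~Markov, \emph{Deux d\'emonstrations de la convergence de certaines fractions continues}, Acta Math. \textbf{19} (1895), 93--104.

\bibitem[Mar10]{Mar10}
M.~Marletta, \emph{Neumann--Dirichlet maps and analysis of spectral pollution for non-self-adjoint elliptic PDEs with real essential spectrum}, IMA J. Numer. Anal. \textbf{30} (2010), 917--939.

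\bibitem[Sim98]{Sim98}
B.~Simon, \emph{The classical moment problem as a self-adjoint finite difference operator}, Adv. Math. \textbf{137} (1998), 82--203.

\bibitem[ST92]{ST92}
H.~Stahl and V.~Totik, \emph{General orthogonal polynomials}, Cambridge University Press, 1992.

\bibitem[\v{S}tr68]{Str68}
A.~V.~\v{S}traus, \emph{On the extensions and the characteristic function of a symmetric operator}, Math. USSR-Izv. \textbf{2} (1968), 181--203.

\bibitem[ZD26]{ZD26}
J.~Zimmerling and V.~Druskin, \emph{Adapting the Lanczos algorithm to matrices with almost continuous spectra}, arXiv:2602.11449.

\end{thebibliography}

\end{document}
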